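\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\title{Rank-Selected Cycles and the Flag h-Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\ssection}[1]{%
  \section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{%
  \subsection[#1]{\raggedright\normalfont\itshape #1}}

\begin{document}

\maketitle

\begin{abstract}
We determine all linear inequalities satisfied by the flag h-vectors of Cohen-Macaulay lattices with nonzero M\"obius number. In particular, we prove Athanasiadis's conjecture that the Boolean lattice minimizes every entry. We then determine which inequalities $h_T\le h_S$ hold for all doubly Cohen-Macaulay posets. Finally, we extend the top-heavy theorem from the Whitney numbers of a geometric lattice to its flag h-vector. The last result also covers face posets of Cohen-Macaulay complexes.
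\end{abstract}

\ssection{Introduction}

The \emph{flag f-vector} of a graded poset records, for each set $S$ of ranks, how many chains meet exactly the ranks in $S$. Inclusion-exclusion turns it into the \emph{flag h-vector} $\{h_S\}$. For a Cohen-Macaulay poset, $h_S$ is a Betti number of the subposet on the ranks in $S$, and so is nonnegative. This paper is about the further inequalities that hold for lattices, for doubly Cohen-Macaulay ($2$-CM) posets, and for geometric lattices.

One source of such inequalities is the \emph{convex-ear decomposition} of Chari \cite{ch}. Nyman and Swartz \cite{ns} decomposed geometric lattices in this way. By counting descents in each ear they proved that $h_T\le h_S$ whenever $S$ \emph{dominates} $T$, that is, whenever the permutations with descent set $T$ can be injected into those with descent set $S$ so that each moves up in the weak order. Schweig \cite{sch} decomposed the rank-selected subposets of geometric lattices and of face posets, and proved the dominance inequalities for face posets of Cohen-Macaulay complexes. He also showed, using work of Stanley \cite{st94} and Karu \cite{ka}, that they can fail for $2$-CM posets. The method has two limits. It needs a decomposition, which a general Cohen-Macaulay poset does not have, and dominance forces $T\subseteq S$ \cite{ns}. We avoid both by working directly with the cycles of rank-selected subposets.

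Our first result concerns lattices. Let $\beta_d(S)$ be the number of permutations of $[d]$ with descent set $S$, so that $\{\beta_d(S)\}$ is the flag h-vector of the Boolean lattice $B_d$. The bound $h_S\ge\beta_d(S)$ is known for geometric lattices \cite{bj, ns}. For face lattices of polytopes it follows from work of Billera and Ehrenborg \cite{be}, and for Gorenstein* lattices from work of Ehrenborg and Karu \cite{ek}. Extending a theorem of Meshulam \cite{me}, Athanasiadis \cite{at} proved that $B_d$ has the least flag f-vector among graded lattices with nonzero top homology. He conjectured the stronger bound on the flag h-vector for all Cohen-Macaulay lattices with nonzero M\"obius number \cite[Conjecture 1.3]{at}. We prove this conjecture, and show that it accounts for every linear inequality on this class.

\begin{thm}\label{main1}
Let $L$ be a rank-$d$ Cohen-Macaulay lattice with $\mu(\zero,\one)\ne0$. Then $h_S(L)\ge\beta_d(S)$ for all $S\subseteq[d-1]$. Moreover, the closed convex hull of the flag h-vectors of all such lattices is
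\[
\{\,h : h_\emptyset=1 \text{ and } h_S\ge\beta_d(S)\text{ for all } S\,\}.
\]
\end{thm}

Next we find what takes the place of dominance for general $2$-CM posets.

\begin{thm}\label{main2}
For $S,T\subseteq[d-1]$, the following are equivalent.
\begin{itemize}
\item[1:] $h_T\le h_S$ for every rank-$d$ Cohen-Macaulay poset whose M\"obius function is nowhere zero.
\item[2:] $h_T\le h_S$ for every rank-$d$ $2$-CM poset.
\item[3:] $h_T\le h_S$ for every rank-$d$ poset whose order complex has a convex-ear decomposition.
\item[4:] $T\subseteq S$, and no element of $S\setminus T$ differs by $1$ from an element of $T$.
\end{itemize}
\end{thm}

Our last result applies to both of the classes studied in \cite{sch}. Dowling and Wilson \cite{dw} conjectured that a rank-$d$ geometric lattice has at least as many elements of rank $j$ as of rank $k$ when $k\le j\le d-k$. This \emph{top-heavy theorem} was proved by Huh and Wang \cite{hw} in the realizable case, and by Braden, Huh, Matherne, Proudfoot and Wang \cite{bhmpw} in general. It says that $h_{\{k\}}\le h_{\{j\}}$, and we extend it to arbitrary sets of ranks. Call a poset \emph{locally geometric} if $[\zero,z]$ is a geometric lattice for every $z\ne\one$. Examples are geometric lattices, and face posets of pure simplicial complexes with a $\one$ adjoined.

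\begin{thm}\label{main3}
Let $P$ be a rank-$d$ locally geometric Cohen-Macaulay poset, let $T\subseteq[d-1]$, and let $t<t'$ be consecutive elements of $T\cup\{0,d\}$. If $t<k<j$ and $k+j<t+t'$, then
\[
h_{T\cup\{k\}}(P)\le h_{T\cup\{j\}}(P).
\]
If $P$ is a geometric lattice and $t'=d$, this also holds when $k+j=t+d$.
\end{thm}

None of these inequalities is a dominance inequality, since the two sets have the same size. Their range is sharp in a sense explained in Section \ref{geometric}. We do not determine all comparisons $h_T\le h_S$ for geometric lattices.

Section \ref{comparison} proves a general theorem comparing the flag h-vectors of two posets related by an order-preserving map. Section \ref{lattices} applies it to lattices and proves Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{doubly} and \ref{geometric}.

\ssection{Preliminaries}

For background on posets see \cite{ec1}. All posets are finite and graded, and have a $\zero$ and a $\one$. We write $x\lessdot y$ when $y$ covers $x$. Homology is reduced, with coefficients in a fixed field $\kk$.

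\ssubsection{Order complexes and flag vectors}

Let $P$ have rank $d$. Its \emph{order complex} $\Delta(P)$ consists of the chains of $\bar P=P\setminus\{\zero,\one\}$. For $S\subseteq[d-1]$, an \emph{$S$-chain} is a chain whose set of ranks is $S$, and $P_S$ is the subposet of elements with ranks in $S\cup\{0,d\}$. If $f_S$ is the number of $S$-chains, then
\[
h_S=\sum_{U\subseteq S}(-1)^{|S\setminus U|}f_U .
\]
Thus $\sum_S h_S$ is the number of maximal chains, and $h_{[d-1]}=(-1)^d\mu(\zero,\one)$.

We call $P$ \emph{Cohen-Macaulay} if $\Delta(P)$ is Cohen-Macaulay over $\kk$. Such a poset is also Cohen-Macaulay over $\QQ$ and over every extension of $\kk$, and its flag h-vector does not depend on the field.

\begin{thm}[\cite{ba80, bgs}]\label{selection}
If $P$ is Cohen-Macaulay, then so are its intervals and all of the posets $P_S$. In particular $\Delta(P_S)$ has homology only in its top dimension $|S|-1$, and that homology has dimension $h_S$.
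\end{thm}

\ssubsection{Rank-selected cycles}

Let $C_S(P)$ be the vector space whose basis is the set of $S$-chains, and write $z(\gamma)$ for the coefficient of $\gamma$ in $z\in C_S(P)$.

\begin{defn}
Let $z\in C_S(P)$, let $U\subseteq S$, and let $\delta$ be a $U$-chain. The \emph{slice} of $z$ at $\delta$ is
\[
z/\delta=\sum_\gamma z(\gamma\cup\delta)\,\gamma\ \in\ C_{S\setminus U}(P),
\]
summed over the $(S\setminus U)$-chains $\gamma$ for which $\gamma\cup\delta$ is a chain.
\end{defn}

For $s\in S$ put $\partial_s z=\sum_{\rk x=s}z/x$, and let
\[
Z_S(P)=\{z\in C_S(P):\partial_sz=0\text{ for all }s\in S\}.
\]
The simplicial boundary map is a signed sum of the maps $\partial_s$, and these take values in different summands. So $Z_S(P)$ is the top homology of $\Delta(P_S)$, and $\dim Z_S(P)=h_S$ when $P$ is Cohen-Macaulay. Note that $Z_\emptyset(P)=\kk$ and that every slice of a cycle is a cycle. We abbreviate $Z_{[d-1]}(P)$ to $Z(P)$.

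For an interval $[u,v]$ we write $Z_S(u,v)$, $Z(u,v)$ and $h_S(u,v)$, always measuring ranks in $P$. With this convention $Z_S(u,v)$ is a subspace of $Z_S(P)$.

If $\delta$ is a chain with no ranks in $S$, let $Z_S^\delta\subseteq Z_S(P)$ be the space of cycles supported on those $\gamma$ for which $\gamma\cup\delta$ is a chain. The elements of $\delta$ cut $P$ into consecutive intervals. Such a $\gamma$ is a concatenation of chains chosen independently from these intervals, and each $\partial_s$ acts on only one of them. So $Z_S^\delta$ is the tensor product of the corresponding cycle spaces. For example,
\[
Z_S^{\,x}=Z_{S_1}(\zero,x)\otimes Z_{S_2}(x,\one),
\]
where $S_1$ and $S_2$ are the parts of $S$ below and above $\rk x$.

The following lemma is used in the proofs of all three theorems.

\begin{lem}\label{span}
Let $P$ be Cohen-Macaulay, and let $S,U\subseteq[d-1]$ be disjoint. Then $Z_S(P)$ is the sum of the subspaces $Z_S^\delta$, as $\delta$ runs over the $U$-chains.
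\end{lem}

\begin{proof}
First let $U=\{s\}$, and take $z\in Z_S(P)$. By Theorem \ref{selection}, $z$ is a boundary in $\Delta(P_{S\cup\{s\}})$. So there is a $y\in C_{S\cup\{s\}}(P)$ with $\partial_sy=z$ and $\partial_{s'}y=0$ for all $s'\in S$. The second condition says that $y/x\in Z_S^{\,x}$ for each $x$ of rank $s$, and the first says that $z$ is the sum of these slices. For larger $U$, add one rank at a time, applying the case just proved to the tensor factor whose interval contains the new rank.
\end{proof}

\ssubsection{Doubly Cohen-Macaulay posets}

A Cohen-Macaulay complex $\Delta$ is \emph{$2$-CM} if $\Delta-v$ is Cohen-Macaulay of the same dimension for every vertex $v$, and a poset is $2$-CM if its order complex is. Spheres are $2$-CM, and the class is closed under links and joins \cite{ba82}.

A \emph{convex-ear decomposition} builds a complex from the boundary of a simplicial polytope by attaching balls one at a time. Each ball must be a full-dimensional subcomplex of the boundary of a simplicial polytope of the same dimension, and must meet the earlier pieces exactly in its own boundary. Swartz \cite{sw} showed that complexes with such a decomposition are $2$-CM.

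The next fact is standard, and we include the short proof.

\begin{lem}\label{extend}
Let $P$ be $2$-CM, let $\delta$ be a $U$-chain, and put $S=[d-1]\setminus U$. Then $z\mapsto z/\delta$ maps $Z(P)$ onto $Z_S^\delta$. Consequently the M\"obius function of $P$ is nowhere zero.
\end{lem}

\begin{proof}
If $v$ is a vertex of an $n$-dimensional $2$-CM complex $\Delta$, then the sequence
\[
\tilde H_n(\Delta)\longrightarrow\tilde H_{n-1}(\lk v)\longrightarrow\tilde H_{n-1}(\Delta-v)=0
\]
is exact, and its first map is the slice at $v$ up to sign. Links are again $2$-CM, so we may apply this to the elements of $\delta$ in turn. This proves the first claim.

Taking $\delta$ maximal shows that each maximal chain occurs in some cycle. Given $u<v$, choose a maximal chain through both, and slice such a cycle at the part of the chain outside the open interval $(u,v)$. The result is a nonzero element of $Z(u,v)$, so $\mu(u,v)\ne0$.
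\end{proof}

\ssection{A comparison theorem}\label{comparison}

Let $P$ and $Q$ have the same rank $d$. An order-preserving map $f:\bar P\to\bar Q$ induces a simplicial map of order complexes, and hence a linear map $f_*:Z(P)\to Z(Q)$. We do not assume that $f$ preserves ranks, so it need not send $P_S$ to $Q_S$. Even so, its effect on top homology controls every rank selection.

\begin{thm}\label{compare}
Suppose that $Q$ is $2$-CM and that $f_*:Z(P)\to Z(Q)$ is surjective. Then $\dim Z_S(P)\ge h_S(Q)$ for all $S\subseteq[d-1]$. In particular, if $P$ is Cohen-Macaulay then $h_S(P)\ge h_S(Q)$.
\end{thm}

\begin{proof}
Call a chain of $\bar P$ \emph{good} if $f$ preserves the rank of each of its elements. Define $f_S:C_S(P)\to C_S(Q)$ by sending a good chain to its image and every other chain to $0$. A maximal chain of $\bar P$ has a nondegenerate image exactly when it is good. Hence $f_*$ is the restriction of $f_{[d-1]}$ to cycles.

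Put $U=[d-1]\setminus S$. A maximal chain is good exactly when its $S$-part and its $U$-part are both good. So for $z\in Z(P)$ and any $U$-chain $\delta'$ of $Q$,
\begin{equation}\label{slices}
(f_*z)/\delta'=f_S\Big(\sum_\delta z/\delta\Big),
\end{equation}
where $\delta$ runs over the good $U$-chains of $P$ with $f(\delta)=\delta'$. Each $z/\delta$ lies in $Z_S(P)$.

Since $f_*$ is surjective, \eqref{slices} shows that $f_S(Z_S(P))$ contains the slice of every element of $Z(Q)$ at every $U$-chain. By Lemmas \ref{extend} and \ref{span}, these slices span $Z_S(Q)$. Thus $f_S(Z_S(P))\supseteq Z_S(Q)$, and the inequality follows.
\end{proof}

The idea is the familiar one that applying linear maps to the factors of a tensor cannot increase the rank of a flattening. Here the tensor is a cycle, with one factor for each rank.

\ssection{Cohen-Macaulay lattices}\label{lattices}

We begin with the lower bound in Theorem \ref{main1}, which holds in a more general form.

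\begin{thm}\label{boolean}
Let $L$ be a rank-$d$ graded lattice with $Z(L)\ne0$. Then $\dim Z_S(L)\ge\beta_d(S)$ for all $S\subseteq[d-1]$.
\end{thm}

Fix a maximal chain $C:\ \zero=c_0<c_1<\cdots<c_d=\one$ of $L$, and define
\[
\varphi(x)=\{\,i\in[d]: c_i\le x\vee c_{i-1}\,\}.
\]
For modular lattices this map underlies the labeling of Stanley \cite{st72} and Bj\"orner \cite{bj}. In a general lattice it does not preserve ranks, but it keeps the following properties.

\begin{lem}\label{phi}
The map $\varphi:L\to B_d$ is order-preserving and sends $\bar L$ into $\bar B_d$. We have $\varphi(c_i)=[i]$, and if $[i]\subseteq\varphi(x)$ then $c_i\le x$.
\end{lem}

\begin{proof}
That $\varphi$ preserves order and that $\varphi(c_i)=[i]$ are clear from the definition. If $[i]\subseteq\varphi(x)$, then $c_1\le x\vee c_0=x$, next $c_2\le x\vee c_1=x$, and so on up to $c_i\le x$. In particular $\varphi(x)=[d]$ only when $x=\one$.

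Now let $x\ne\zero$, and let $i$ be least with $x\le c_i$. Then $c_{i-1}<x\vee c_{i-1}\le c_i$, so $x\vee c_{i-1}=c_i$ and $i\in\varphi(x)$. Hence $\varphi(x)\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boolean}]
Take a nonzero $z\in Z(L)$, and let $C$ be a maximal chain with $z(C)\ne0$. By Lemma \ref{phi}, the only element of rank $i$ that $\varphi$ sends to $[i]$ is $c_i$. So $C$ is the only maximal chain sent to $[1]\subset[2]\subset\cdots\subset[d-1]$, and this chain has coefficient $z(C)$ in $\varphi_*z$. Thus $\varphi_*z\ne0$. Since $\Delta(B_d)$ is a sphere, $B_d$ is $2$-CM and $Z(B_d)$ is one-dimensional. Therefore $\varphi_*$ is surjective, and Theorem \ref{compare} applies.
\end{proof}

For $2$-CM lattices the same argument gives a finer bound.

\begin{cor}\label{product}
Let $L$ be a $2$-CM lattice and let $x\in\bar L$. Then, for all $S$,
\[
h_S(L)\ge h_S\big([\zero,x]\times[x,\one]\big).
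\]
\end{cor}

\begin{proof}
Let $Q=[\zero,x]\times[x,\one]$. Its order complex is homeomorphic to the suspension of the link of $x$ in $\Delta(L)$ \cite{wa88}, and being $2$-CM is a topological property \cite{wa81}. So $Q$ is $2$-CM. By Lemma \ref{extend}, slicing at $(x,x)$ maps $Z(Q)$ onto $Z(\zero,x)\otimes Z(x,\one)$. Both spaces have dimension $|\mu(\zero,x)\mu(x,\one)|$, so this map is an isomorphism.

The map $f(y)=(y\wedge x,\,y\vee x)$ is order-preserving and sends $\bar L$ into $\bar Q$. The only preimage of $(a,x)$ is $a$, and the only preimage of $(x,b)$ is $b$. Hence $(f_*z)/(x,x)=z/x$ for all $z\in Z(L)$. By Lemma \ref{extend} for $L$, it follows that $f_*$ is surjective. Now apply Theorem \ref{compare}.
\end{proof}

For geometric lattices, Corollary \ref{product} is a case of the theorem of Liu and Mason on weak maps \cite{lm}. For Gorenstein* lattices, with $x$ an atom or a coatom, it follows from \cite{ek}.

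To show that there are no other linear inequalities, we need lattices in which one entry of the flag h-vector dwarfs all the rest.

\begin{prop}\label{rays}
Let $\emptyset\ne S\subseteq[d-1]$. There are an integer $D\ge1$ and, for each prime power $q$, a rank-$d$ Cohen-Macaulay lattice $L_q$ with $\mu(\zero,\one)\ne0$, such that
\[
h_S(L_q)=q^D+O(q^{D-1})\qquad\text{and}\qquad h_T(L_q)=O(q^{D-1})\text{ for }T\ne S.
\]
\end{prop}

We build $L_q$ by gluing. Let $A$ and $B$ be modular lattices of rank $d$ whose intersection is a maximal chain $C$ of each. Let $A\cup_CB$ be their union, ordered by the transitive closure of the two orders. So elements of $A\setminus C$ and $B\setminus C$ are comparable exactly when an element of $C$ lies between them. We call $A$ and $B$ the \emph{pieces}.

\begin{lem}\label{glue}
The poset $L=A\cup_CB$ is a Cohen-Macaulay lattice of rank $d$.
\end{lem}

\begin{proof}
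The cover relations of $L$ are those of the two pieces, so $L$ is graded of rank $d$. Write $x^+$ for the least element of $C$ above or equal to $x$.

If $x$ and $y$ lie in one piece, then any upper bound in the other piece lies above both $x^+$ and $y^+$. So their join in their own piece is their join in $L$. Now let $x\in A$ and $y\in B$, and assume by symmetry that $x^+\le y^+$. Let $w$ be the join of $y$ and $x^+$ in $B$, so that $w\le y^+$. An upper bound of $x$ and $y$ in $B$ lies above $x^+$, and one in $A$ lies above $y^+$. In both cases it lies above $w$. Hence $w=x\vee y$, and $L$ is a lattice.

Define $\varphi$ on $L$ using the chain $C$. It restricts to the corresponding map on each piece, so by modularity $|\varphi(x)|=\rk x$. Label each cover $x\lessdot y$ by the element of $\varphi(y)\setminus\varphi(x)$. The labels of any saturated chain from $x$ to $y$ then list the set $\varphi(y)\setminus\varphi(x)$. It follows that this is an EL-labeling exactly when the following holds for all $x<y$:
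\begin{itemize}
\item[$(*)$] exactly one $v$ with $x\lessdot v\le y$ has label $\min(\varphi(y)\setminus\varphi(x))$.
\end{itemize}
Each piece has this property \cite{st72, bj}. We check it in $L$.

Suppose first that $x\notin C$, say $x\in A\setminus C$. Every element covering $x$ lies in $A$, so if $y\in A$ there is nothing to prove. Otherwise let $c_j$ be the largest element of $C$ below $y$. The elements of $A$ below $y$ are those below $c_j$, and $\varphi(x)\subsetneq[j]\subseteq\varphi(y)$. So $(*)$ for $x<y$ is the same as $(*)$ for $x<c_j$ in $A$.

Now suppose that $x=c_i$. If $c_{i+1}\le y$, then the least label is $i+1$, and $v=c_{i+1}$ is the only choice by Lemma \ref{phi}. If not, then the whole interval $[x,y]$ lies in the piece containing $y$.

Thus $L$ has an EL-labeling, and is Cohen-Macaulay by \cite{bj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rays}]
Let $0=u_0<u_1<\cdots<u_m=d$ be the elements of $\{0,\ldots,d\}\setminus S$. Let $V=V_1\oplus\cdots\oplus V_m$ be a vector space over $\mathbb F_q$ with $\dim V_t=n_t=u_t-u_{t-1}$, and put $D=\sum_t\binom{n_t}{2}$. Since $S\ne\emptyset$, we can fix $s$ with $n_s\ge2$. Fix a complete flag $\mathcal F$ in $V_s$, with line $\ell$ and hyperplane $H$.

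We consider subspaces of the form $X=X_1\oplus\cdots\oplus X_m$ with $X_t\subseteq V_t$. Call $X$ \emph{marked} if $X_s$ is a nonzero proper member of $\mathcal F$. Let $A_0$ consist of those $X$ such that, for all $t<t'$,
\[
X_{t'}=0\quad\text{or}\quad X_t=V_t.
\]
This poset is obtained by stacking the subspace lattices of $V_1,\ldots,V_m$, with the top of each identified with the bottom of the next. So it has $q^D+O(q^{D-1})$ maximal chains. Also $Z_S(A_0)$ is the tensor product of the top homologies of these subspace lattices, and so has dimension $q^D$.

Define a larger poset $A$ by the same conditions, but with ``$X_{t'}=0$'' weakened to ``$X_s\subseteq\ell$'' when $t'=s$, and ``$X_t=V_t$'' weakened to ``$X_s\supseteq H$'' when $t=s$. Each condition is preserved by sums and intersections, and $A$ contains a complete flag of $V$. So $A$ is a modular lattice of rank $d$. Every element of $A\setminus A_0$ has $X_s=\ell$ or $X_s=H$, and is therefore marked.

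A maximal chain of $A$ is determined by the complete flags it induces in the spaces $V_t$, together with one of at most $d!$ ways of interleaving them. If the chain contains a marked element, its flag in $V_s$ shares a nonzero proper subspace with $\mathcal F$. This is true of only an $O(1/q)$ fraction of the flags in $V_s$. Hence only $O(q^{D-1})$ maximal chains of $A$ contain a marked element, and all the others lie in $A_0$.

Next we choose a maximal chain $C$ of $A$. Start with $0\subset\ell$, and fill up $V_1,\ldots,V_{s-1}$ in order, one dimension at a time. Then enlarge $\ell$ to $H$ along $\mathcal F$, fill up $V_{s+1},\ldots,V_m$ in order, and finish with $V$. Every element of $C$ other than $0$ and $V$ is marked.

Identify $C$ with a maximal chain of $B_d$, and put $L_q=A\cup_CB_d$. By Lemma \ref{glue} this is a Cohen-Macaulay lattice. Its M\"obius number is nonzero because $Z(L_q)\supseteq Z(B_d)$.

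Take a maximal chain of $L_q$ that is not contained in $A$, and replace each of its elements in $B_d\setminus C$ by the element of $C$ of the same rank. This gives a maximal chain of $A$ that contains a marked element, and the number of chains giving any one result is bounded independently of $q$. Counting all maximal chains of $L_q$, we find
\[
\sum_Th_T(L_q)=q^D+O(q^{D-1}).
\]
Every term is nonnegative, and $h_S(L_q)=\dim Z_S(L_q)\ge\dim Z_S(A_0)=q^D$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We have $\dim Z(L)=|\mu(\zero,\one)|>0$, so the inequalities follow from Theorem \ref{boolean}. Let $K$ be the closed convex hull in question. It contains the flag h-vector $\beta$ of $B_d$. Fix $S\ne\emptyset$ and $r\ge0$. For large $q$, the point $\beta+rq^{-D}(h(L_q)-\beta)$ lies in $K$. By Proposition \ref{rays} these points converge to $\beta+re_S$, where $e_S$ is the coordinate vector indexed by $S$. So $K$ contains all of these rays, and by convexity it contains the orthant they span.
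\end{proof}

\ssection{Doubly Cohen-Macaulay posets}\label{doubly}

The main step toward Theorem \ref{main2} is to add one block of consecutive ranks.

\begin{prop}\label{block}
Let $P$ be a rank-$d$ Cohen-Macaulay poset, let $I=\{i,i+1,\ldots,j\}\subseteq[d-1]$, and let $T\subseteq[d-1]$ be disjoint from $\{i-1,i,\ldots,j+1\}$. Suppose that $\mu(u,v)\ne0$ whenever $u<v$ have ranks $i-1$ and $j+1$. Then $h_T\le h_{T\cup I}$.
\end{prop}

\begin{proof}
We may assume that $\kk$ is infinite. The spaces $Z(u,v)$, for $u<v$ as in the statement, are finitely many nonzero subspaces of $C_I(P)$. So there is a linear functional $\lambda$ on $C_I(P)$ that is nonzero on each of them. Define
\[
\Lambda:Z_{T\cup I}(P)\to Z_T(P),\qquad\Lambda(z)=\sum_\delta\lambda(\delta)\,z/\delta,
\]
where $\delta$ runs over the $I$-chains. It suffices to show that $\Lambda$ is surjective.

Let $T_1$ and $T_2$ be the parts of $T$ below and above $I$. Apply Lemma \ref{span} with $U=\{i-1,j+1\}\cap[d-1]$. It shows that $Z_T(P)$ is spanned by cycles $\alpha\otimes\omega$ with
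\[
\alpha\in Z_{T_1}(\zero,u),\qquad\omega\in Z_{T_2}(v,\one),
\]
for $u<v$ of ranks $i-1$ and $j+1$. Given such a cycle, choose $\eta\in Z(u,v)$ with $\lambda(\eta)=1$. Then $\alpha\otimes\eta\otimes\omega$ lies in $Z_{T\cup I}(P)$, and $\Lambda$ sends it to $\alpha\otimes\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Lemma \ref{extend} shows that (1) implies (2), and Swartz's theorem \cite{sw} shows that (2) implies (3).

Assume (4), and split $S\setminus T$ into maximal blocks of consecutive integers. The integers immediately before and after a block are not in $S$. So Proposition \ref{block} lets us add the blocks to $T$ one at a time, and (1) follows.

Finally, assume (3). Let $P_0$ be the poset with two elements of each rank in $[d-1]$, in which any two elements of different ranks are comparable. Its order complex is the boundary of a cross-polytope.

Suppose that $t\in T\setminus S$. Add a third element of rank $t$ to $P_0$, comparable with everything of a different rank. This attaches one ear, and gives $h_T=2$ and $h_S=1$. So we must have $T\subseteq S$.

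Suppose that $t\in T$ and $s\in S\setminus T$ differ by $1$. Replace the ranks $s$ and $t$ of $P_0$ by the vertices and edges of a triangle, ordered by inclusion. The order complex is now the join of a hexagon with copies of the $0$-sphere, which is again a polytope boundary. Here $h_U=2$ if $U$ contains exactly one of $s$ and $t$, and $h_U=1$ otherwise. Once more $h_T>h_S$. This proves (4).
\end{proof}

The second example is of the kind used by Stanley \cite{st94}. For Gorenstein* posets, the inequalities of Theorem \ref{main2} follow from Karu's theorem that the $\mathbf{cd}$-index is nonnegative \cite{ka}. Murai and Yanagawa \cite{my} extended Karu's method to Cohen-Macaulay posets with Gorenstein* lower intervals. The proof above does not need any interval to be a homology sphere.

\ssection{Geometric lattices and face posets}\label{geometric}

In this section we prove Theorem \ref{main3}, taking $\kk=\QQ$. We use the following form of the top-heavy theorem. It is the hard Lefschetz theorem for the intersection cohomology module of a matroid, restricted to the graded M\"obius algebra.

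\begin{thm}[\cite{bhmpw}]\label{lefschetz}
Let $G$ be a rank-$n$ geometric lattice, and let $\QQ G_a$ be the vector space whose basis is the set of elements of rank $a$. Give each atom $p$ a positive rational weight $c_p$, and define $\mathcal L:\QQ G_a\to\QQ G_{a+1}$ by
\[
\mathcal L(x)=\sum_{p\not\le x}c_p\,(x\vee p).
\]
Then $\mathcal L^{b-a}:\QQ G_a\to\QQ G_b$ is injective whenever $a\le b\le n-a$.
\end{thm}

Summing over intervals gives inequalities for the flag f-vector at once, but these do not survive the alternating sum that defines $h_S$. Nor does raising one element of a chain in this way send cycles to cycles. The remedy is to use homology below the element being raised and cohomology above it.

Let $P$, $T$, $t$ and $t'$ be as in Theorem \ref{main3}. Put $T_1=T\cap[1,t]$ and $T_2=T\cap[t',d-1]$. For $t<m<t'$, define
\[
M_m=\bigoplus_{\rk x=m}\Hom\big(Z_{T_2}(x,\one),\,Z_{T_1}(\zero,x)\big).
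\]
We write the elements of $M_m$ as families $\xi=(\xi_x)$.

\begin{lem}\label{dimension}
We have $\dim M_m=h_{T\cup\{m\}}+h_T$.
\end{lem}

\begin{proof}
For $U_1\subseteq T_1$ and $U_2\subseteq T_2$, sorting chains by their element of rank $m$ gives
\[
f_{U_1\cup\{m\}\cup U_2}=\sum_{\rk x=m}f_{U_1}(\zero,x)\,f_{U_2}(x,\one).
\]
Taking the alternating sum over $U_1$ and $U_2$, we get
\[
\dim M_m=\sum_{\rk x=m}h_{T_1}(\zero,x)\,h_{T_2}(x,\one)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}f_{U\cup\{m\}}.
\]
By the definition of the flag h-vector, the last sum is $h_{T\cup\{m\}}+h_T$.
\end{proof}

For $x\lessdot x'$, let $w(x,x')$ be the number of atoms $a$ of $P$ with $a\le x'$ and $a\not\le x$. If the ranks of $x$ and $x'$ lie strictly between $t$ and $t'$, then
\[
Z_{T_2}(x',\one)\subseteq Z_{T_2}(x,\one)\qquad\text{and}\qquad Z_{T_1}(\zero,x)\subseteq Z_{T_1}(\zero,x').
\]
So for $t<m<t'-1$ we can define $E:M_m\to M_{m+1}$ by
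\[
(E\xi)_{x'}(\zeta)=\sum_{x\lessdot x'}w(x,x')\,\xi_x(\zeta),\qquad\zeta\in Z_{T_2}(x',\one).
\]

We compare $E$ with $\mathcal L$ on intervals of $P$. Let $\gamma$ be a $T_1$-chain with largest element $y$, where $y=\zero$ if $T_1$ is empty. Let $z>y$ have rank $t'-1$, and let $\zeta\in Z_{T_2}(z,\one)$. Since $z\ne\one$, the interval $G=[y,z]$ is a geometric lattice, of rank $t'-1-t$. Give each atom $p$ of $G$ the weight $c_p=w(y,p)$, which is positive because $[\zero,z]$ is atomic. Define
\[
\pi_{\gamma,z,\zeta}:M_m\to\QQ G_{m-t},\qquad
\pi_{\gamma,z,\zeta}(\xi)=\sum_{x\in G,\ \rk x=m}\big(\xi_x(\zeta)\big)(\gamma)\cdot x .
\]
This makes sense because $\zeta\in Z_{T_2}(x,\one)$ whenever $x\le z$.

\begin{lem}\label{commute}
We have $\pi_{\gamma,z,\zeta}\circ E=\mathcal L\circ\pi_{\gamma,z,\zeta}$.
\end{lem}

\begin{proof}
Let $x\lessdot x'$ in $G$. Sort the atoms $a$ counted by $w(x,x')$ according to the join $p=y\vee a$ in $[\zero,z]$. The elements $p$ that occur are the atoms of $G$ with $p\le x'$ and $p\not\le x$, and each occurs $w(y,p)$ times. So $w(x,x')$ is the coefficient of $x'$ in $\mathcal L(x)$.

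Now fix $x'\in G$ of rank $m+1$. Its coefficient in $\pi_{\gamma,z,\zeta}(E\xi)$ is
\[
\sum_{x\lessdot x'}w(x,x')\,\big(\xi_x(\zeta)\big)(\gamma).
\]
The cycle $\xi_x(\zeta)$ is supported on chains below $x$, so only the terms with $x\ge y$ contribute. By the first paragraph, their sum is the coefficient of $x'$ in $\mathcal L(\pi_{\gamma,z,\zeta}(\xi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $t<k<j$ and $k+j<t+t'$, so that $j\le t'-2$. By Lemma \ref{dimension}, it suffices to show that $E^{j-k}:M_k\to M_j$ is injective.

Let $\xi\in M_k$ be nonzero, and choose $x$ with $\xi_x\ne0$. Apply Lemma \ref{span} to the Cohen-Macaulay interval $[x,\one]$ and the rank $t'-1$. It shows that $Z_{T_2}(x,\one)$ is spanned by the spaces $Z_{T_2}(z,\one)$ with $z>x$ of rank $t'-1$. So there are such a $z$ and a $\zeta\in Z_{T_2}(z,\one)$ with $\xi_x(\zeta)\ne0$. Choose a chain $\gamma$ that occurs in $\xi_x(\zeta)$. Then $\pi_{\gamma,z,\zeta}(\xi)\ne0$.

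The hypothesis $k+j<t+t'$ says exactly that
\[
j-t\le(t'-1-t)-(k-t).
\]
So by Lemma \ref{commute} and Theorem \ref{lefschetz},
\[
\pi_{\gamma,z,\zeta}(E^{j-k}\xi)=\mathcal L^{j-k}\big(\pi_{\gamma,z,\zeta}(\xi)\big)\ne0 .
\]
Hence $E^{j-k}\xi\ne0$, which proves the first assertion.

If $P$ is a geometric lattice, adjoin a new maximum element. The result is a locally geometric Cohen-Macaulay poset of rank $d+1$, with the same numbers $h_S$ for $S\subseteq[d-1]$. This replaces $t'=d$ by $t'=d+1$, and gives the second assertion.
\end{proof}

Theorem \ref{main3} can be applied repeatedly, as in the following example.

\begin{cor}
Let $P$ be a rank-$d$ locally geometric Cohen-Macaulay poset. Let $S=\{s_1<\cdots<s_m\}$ and $S'=\{s'_1<\cdots<s'_m\}$ be subsets of $[d-1]$, and put $s'_{m+1}=d$. If $s_i\le s'_i$ and $2s'_i\le s'_{i+1}$ for $1\le i\le m$, then $h_S\le h_{S'}$.
\end{cor}

\begin{proof}
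Replace $s_i$ by $s'_i$ for $i=m,m-1,\ldots,1$ in turn. Whenever $s_i<s'_i$ we have $s_i+s'_i<s'_{i+1}$, so Theorem \ref{main3} applies.
\end{proof}

We close with the range of Theorem \ref{main3}. In the subspace lattice of $\mathbb F_q^d$, the number $h_{T\cup\{k\}}$ is a monic polynomial in $q$. Its degree is $(k-t)(t'-k)$ plus a constant that does not depend on $k$. So if $t<k<j<t'$ and $k+j>t+t'$, the inequality is reversed for large $q$. For geometric lattices with $t'=d$, the theorem therefore decides every pair $k<j$. When $t'<d$, only the case $k+j=t+t'$ is left, and there the inequality can fail: in $B_4$ we have $h_{\{1,3\}}=5$ and $h_{\{2,3\}}=3$.

Our method raises one rank at a time, and it does not settle comparisons such as the following.

\begin{question}
Do $h_{\{2\}}\le h_{\{1,3\}}$ and $h_{\{1,2\}}\le h_{\{2,3\}}$ hold for every geometric lattice of rank $4$?
\end{question}

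\end{document}
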